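\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\loc}{\mathrm{loc}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Kolmogorov operators with dissipative drift]{The domain of Kolmogorov operators with dissipative drift: the exponent two is critical}
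\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonautonomous Kolmogorov operators in $\R^d$ whose drift satisfies a one-sided Lipschitz condition, with no restriction on its growth or on its second derivatives. For every evolution system of measures and every $p\in(1,2)$, we determine the domain of the generator of the evolution semigroup in $L^p$ and show that its elements have two spatial derivatives in $L^p$. At the endpoints we obtain a weak type $(1,1)$ estimate and an estimate from $L^{2,1}$ to $L^2$. The result is false for every $p\ge2$, even for an autonomous operator $\Delta+\langle b,\nabla\rangle$ in $\R^3$ with smooth dissipative $b$.
\end{abstract}

\maketitle

\section{Introduction and summary}

The stochastic differential equation
\begin{equation}\label{sde}
dX_t=b(t,X_t)\,dt+\sqrt2\,\sigma(t,X_t)\,dW_t
\end{equation}
is well posed in $\R^d$ when $\sigma$ is Lipschitz continuous and the derivative of $b$ is bounded from above, however fast $b$ grows. Its Kolmogorov operator is
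\[
\A(t)\varphi=\tr(Q(t,\cdot)D^2\varphi)+\langle b(t,\cdot),\nabla\varphi\rangle,\qquad Q=\sigma^2 .
\]
The $L^p$ theory of such operators is set in the spaces of an invariant measure, or of its nonautonomous substitute. This paper is about the Calder\'on--Zygmund question in that setting: do solutions gain two spatial derivatives? We work under the following assumptions.

\begin{hyp}\label{hyp}
\begin{itemize}
\item[(i)] The entries of $Q$ and $b$, and their first-order spatial derivatives, are in $C^{\alpha/2,\alpha}_{\loc}(\R^{d+1})$ for some $\alpha\in(0,1)$;
\item[(ii)] $Q$ is symmetric, $Q\ge\eta_0I$ with $\eta_0>0$, and $\sigma=Q^{1/2}$ satisfies $|\sigma(t,x)-\sigma(t,y)|\le\ell|x-y|$ for all $t,x,y$;
\item[(iii)] there is $k_0\ge0$ such that $\langle\nabla_xb(t,x)\xi,\xi\rangle\le k_0|\xi|^2$ for all $t,x,\xi$.
\end{itemize}
\end{hyp}

This class contains the operators for which Kunze, Lorenzi and Lunardi \cite{KLL} proved pointwise gradient estimates for all $p>1$ (their Hypothesis 1.3(ii), with $I=\R$). Since $\log(2+|x|^2)$ is a Lyapunov function, their results provide a jointly continuous evolution family $\{G(t,s)\}$ which solves $D_tu=\A(t)u$ in $C_b(\R^d)$. A family $(\mu_t)_{t\in\R}$ of probability measures is an \emph{evolution system of measures} if
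\[
\int_{\R^d}G(t,s)f\,d\mu_t=\int_{\R^d}f\,d\mu_s,\qquad s<t,\ f\in C_b(\R^d).
\]
A sufficient condition for existence is given in \cite[Theorem 5.4]{KLL}. We take any such system as given and put $\nu(dt,dx)=\mu_t(dx)\,dt$. This measure has a continuous positive density \cite{BKR}. As in \cite[Section 6]{KLL}, the formula
\[
(\T(\tau)f)(t,\cdot)=G(t,t-\tau)f(t-\tau,\cdot)
\]
defines a strongly continuous contraction semigroup in $L^p(\nu)$. Its generator $\G_p$ acts on test functions as $\G=\A(t)-D_t$.

Describing $D(\G_p)$ is difficult already in the autonomous case; the survey \cite{Lor} records that this had been done only in special situations. For Ornstein--Uhlenbeck operators the domain was found in \cite{Lun,MPRS1}, and in \cite{GL,GLS} when the coefficients depend on time. For $\Delta-\langle\nabla V,\nabla\rangle$ with $V$ convex, Da Prato and Lunardi \cite{DPL} proved that the $L^2$ domain is contained in $W^{2,2}(e^{-V}dx)$. Some nonsymmetric operators are treated for all $p$ in \cite{MPRS2}, under growth conditions on the coefficients. All these results use an explicit invariant measure. Recently, Long and Zhao \cite{LZ} obtained weighted $L^2$ Hessian estimates with respect to the marginals of a diffusion, under assumptions that do not cover all Lipschitz drifts.

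Hypothesis \ref{hyp} gives no formula for $\nu$, and no doubling property or uniform kernel bounds. Nevertheless it suffices when $p<2$. Let $W^{0,2}_p(\nu)$ be the space of functions $u$ such that $u$, $\nabla_xu$ and $D_x^2u$ belong to $L^p(\nu)$.

\begin{thm}\label{main}
Assume Hypothesis \ref{hyp}, and let $(\mu_t)$ be any evolution system of measures. For every $p\in(1,2)$,
\[
D(\G_p)=\{u\in W^{0,2}_p(\nu):\G u\in L^p(\nu)\},
\]
and
\begin{equation}\label{Lp}
\|\nabla_xu\|_p+\|D_x^2u\|_p\le C_p(\|\G u\|_p+\|u\|_p),\qquad u\in D(\G_p).
\end{equation}
Moreover, for $u\in C_c^\infty(\R^{d+1})$,
\begin{align}
\|D_x^2u\|_{1,\infty}&\le C(\|\G u\|_1+\|u\|_1),\label{weak}\\
\|D_x^2u\|_2&\le C(\|\G u\|_{2,1}+\|u\|_{2,1}).\label{lorentz}
\end{align}
All norms refer to $\nu$. The constants depend only on $d,\eta_0,\ell,k_0$, and $C_p$ also on $p$.
\end{thm}

If $Q$ is bounded, the condition $\G u\in L^p(\nu)$ reduces to $D_tu-\langle b,\nabla_xu\rangle\in L^p(\nu)$. The autonomous case reads as follows.

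\begin{cor}\label{auto}
Assume Hypothesis \ref{hyp} with coefficients independent of $t$. Let $\mu$ be an invariant probability measure, and let $\A_p$ be the generator of the transition semigroup in $L^p(\mu)$. Then
\[
D(\A_p)=\{u\in W^{2,p}(\mu):\A u\in L^p(\mu)\},\qquad 1<p<2 .
\]
\end{cor}

In view of \cite{DPL}, one would expect $p=2$ to be the easiest case. Instead, it is the first exponent at which regularity fails.

\begin{thm}\label{counter}
Let $Q=I$.
\begin{enumerate}
\item[(i)] There are a smooth drift $b(t,x)$ in dimension one, with $D_xb\le-1$, and a tight evolution system of measures, such that $D(\G_p)\not\subset W^{0,2}_p(\nu)$ for every $p\in[2,\infty)$.
\item[(ii)] There is a smooth drift $b(x)$ in $\R^3$, with $\langle\nabla b\,\xi,\xi\rangle\le0$ and with an invariant probability measure $\mu$, such that $D(\A_p)\not\subset W^{2,p}(\mu)$ for every $p\in[2,\infty)$.
\item[(iii)] For each $p\in(1,2)$, the best constant in \eqref{Lp} over all drifts with $k_0=0$ tends to $+\infty$ as $d\to+\infty$.
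\end{enumerate}
\end{thm}

Also, $L^{2,1}$ cannot be replaced in \eqref{lorentz} by any $L^{2,q}$ with $q>1$ (Remark \ref{sharp}).

The obstacle to proving Theorem \ref{main} is that differentiating the equation twice produces $D^2b$, on which nothing is assumed. We avoid this by conditioning a damped derivative flow of \eqref{sde} on both endpoints of the path. The result is a matrix kernel $m$ of norm at most one. The mean square of $m$ decreases with the length of the path, starting from the value $d$. Its decrease pays for all the errors that would otherwise involve $D^2b$. Thus the errors are summable over all scales, and the dimension enters the constants, as it must by Theorem \ref{counter}(iii).

Sections \ref{s2}--\ref{s4} deal with smooth periodic coefficients. In Section \ref{s2} we prove square function estimates, adapting classical arguments of Bernstein and of Littlewood--Paley--Stein theory \cite{St}. Section \ref{s3} is devoted to the kernel $m$. In Section \ref{s4} we prove the Lorentz estimate, which is the core of the paper, and deduce the weak type estimate from the decomposition of Br\'ezis and Strauss \cite{BS}. The idea of replacing the Calder\'on--Zygmund decomposition by an obstacle problem is taken from Ouyang, Spector and Stockdale \cite{OSS}; it is applied to Hessians in \cite{BHV,CCLZ}. In those papers an $L^2$ bound is the starting point, whereas here that bound is false. Section \ref{s5} completes the proof of Theorem \ref{main}, and Section \ref{s6} contains the examples.

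\subsection*{Notations}
Matrices and tensors carry the Hilbert--Schmidt norm $|\cdot|$, and $|\cdot|_{op}$ is the operator norm. The symbols $\nabla$ and $D^2$ refer to the space variables. We write $\|\cdot\|_{p,q}$ for Lorentz quasinorms. In particular,
\[
\|f\|_{1,\infty}=\sup_{\lambda>0}\lambda\,\nu\{|f|>\lambda\},\qquad\|f\|_{2,1}=\int_0^\infty\nu\{|f|>\lambda\}^{1/2}d\lambda .
\]
The scalar product of $L^2(\nu)$ is $(\cdot,\cdot)$. The space $W^{1,2}_p$ is the usual parabolic Sobolev space.

\section{Square function estimates}\label{s2}

In this section and in the next two, $M=\R^d/a\mathbb Z^d$ is a torus, and $\sigma$, $b$ are smooth in $[0,\infty)\times M$ and satisfy Hypothesis \ref{hyp}(ii)--(iii). The letter $C$ denotes constants that depend \emph{only} on $d,\eta_0,\ell,k_0$. We reverse time and work with
\[
\LL=D_t+\A(t).
\]

For $z=(t,x)$, let $\PP_z$ be the law of $Z_s=(t+s,X_{t+s})$, $s\ge0$, where $X$ solves \eqref{sde} with $X_t=x$. Fix a smooth positive probability density $\rho_0$ and set $\PP=\int\PP_{(0,x)}\rho_0(x)dx$. Under $\PP$, the variable $X_t$ has a smooth positive density $\rho(t,\cdot)$, and
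\begin{equation}\label{FP}
\frac d{dt}\int_M\varphi\rho\,dx=\int_M(\LL\varphi)\rho\,dx
\end{equation}
for smooth $\varphi$. We let $d\nu=\rho\,dx\,dt$ on $\Omega=[0,1)\times M$, and extend functions on $\Omega$ by zero for $t\ge1$.

The operators $P_s\varphi(z)=\E_z\varphi(Z_s)$ and their adjoints $P_s^*$ form positive contraction semigroups in every $L^q(\nu)$. The function
\[
\K\varphi=\int_0^1P_s\varphi\,ds
\]
solves $-\LL u=\varphi$, $u(1,\cdot)=0$. By the maximal ergodic theorem \cite[VIII.7]{DS}, the operators
\[
\M\varphi=\sup_{\tau>0}\frac1\tau\int_0^\tau P_s|\varphi|\,ds,\qquad
\M^*\varphi=\sup_{\tau>0}\frac1\tau\int_0^\tau P_s^*|\varphi|\,ds
\]
are of weak type $(1,1)$ and bounded in $L^2(\nu)$, with absolute constants.

Set $B=(D_ib_j)_{ij}$ and $J_s=(D_{x_i}X^j_{t+s})_{ij}$. Then $J_0=I$ and
\begin{equation}\label{J}
dJ_s=J_sB(Z_s)\,ds+\sqrt2\sum_lJ_s\Sigma^l(Z_s)\,dW^l_s,\qquad
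\nabla P_s\varphi(z)=\E_z[J_s\nabla\varphi(Z_s)],
\end{equation}
where $\Sigma^l=(D_i\sigma_{jl})_{ij}$ is bounded by $C$. Since $\langle J,JB\rangle\le k_0|J|^2$, It\^o's formula and the Burkholder--Davis--Gundy inequality give $\E_z\sup_{s\le1}|J_s|^4\le C$.

Until the end of the proof of Theorem \ref{core} we fix a smooth function $f$ which vanishes near $t=1$ and satisfies $|f|\le1$. In particular $\|f\|_2^2\le\|f\|_1$. We put
\begin{gather*}
u_\tau=P_\tau f,\qquad h_\tau=\nabla u_\tau,\qquad H_\tau=D^2u_\tau,\\
U_\tau=c\,u_\tau^2+\tau|h_\tau|^2,\qquad e_\tau=c|\sigma h_\tau|^2+\tau|\sigma H_\tau|^2,
\end{gather*}
where $c=(1+2k_0+4\ell^2)/\eta_0$. These functions vanish at $(t,x)$ if $t+\tau\ge1$. Note that $|h_\tau|^2+\tau|H_\tau|^2\le Ce_\tau$.

\begin{lem}\label{bernstein}
We have
\begin{gather}
U_\tau+\int_0^\tau P_{\tau-r}e_r\,dr\le cP_\tau f^2,\label{B1}\\
\int_0^1\|e_\tau\|_1d\tau+\int_0^1\|U_\tau^{-1/8}e_\tau\|_1d\tau\le C\|f\|_1,\label{B2}
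\end{gather}
with the convention that $U_\tau^{-1/8}e_\tau=0$ where $e_\tau=0$.
\end{lem}

\begin{proof}
Let $\D=\LL-D_\tau$ and omit the index $\tau$. From $\D u=0$ we get
\begin{equation}\label{heq}
\D h=-Bh-g,\qquad g_i=\tr(D_iQ\,H)=2\tr(D_i\sigma\,\sigma H),\qquad|g|\le2\ell|\sigma H| .
\end{equation}
Hence $\D u^2=2|\sigma h|^2$ and
\[
\D|h|^2=2|\sigma H|^2-2\langle Bh+g,h\rangle\ge|\sigma H|^2-(2k_0+4\ell^2)|h|^2 .
\]
By the choice of $c$, it follows that $\D U\ge e$. It\^o's formula for $s\mapsto U_{\tau-s}(Z_s)$ gives \eqref{B1}.

Next, $|\sigma\nabla U|\le2c|u||\sigma h|+2\tau|h||\sigma H|\le2(Ue)^{1/2}$. Therefore, for $\delta>0$,
\[
\D(U+\delta)^{7/8}=\tfrac78(U+\delta)^{-1/8}\Big(\D U-\frac{|\sigma\nabla U|^2}{8(U+\delta)}\Big)\ge\tfrac7{16}(U+\delta)^{-1/8}e .
\]
Apply It\^o's formula under $\PP$ on $[0,T]$ to both inequalities and let $\delta\to0$. We obtain
\[
\E\int_0^T(e_{T-t}+U_{T-t}^{-1/8}e_{T-t})(Z_t)\,dt\le C\,\E(f^2+|f|^{7/4})(Z_T).
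\]
Integration over $T\in(0,1)$ yields \eqref{B2}.
\end{proof}

The semigroup $P_s$ is not analytic, so only its time averages satisfy maximal inequalities. For this reason we use an averaged square function. With $I_j=[2^j,2^{j+1}]$, let
\[
F_\tau=\Big(\frac4\tau\int_{\tau/4}^{\tau/2}P_{\tau-r}e_r^{3/4}\,dr\Big)^{2/3},\qquad
\Phi^2=\sum_{j<0}2^{-j}\Big(\int_{I_j}F_\tau\,d\tau\Big)^2 .
\]
By \eqref{J} and H\"older's inequality, $|h_\tau|^{3/2}\le CP_{\tau-r}|h_r|^{3/2}$ for $r<\tau$. Consequently,
\begin{equation}\label{hF}
|h_\tau|\le CF_\tau .
\end{equation}

\begin{lem}\label{square}
For every $\psi\in L^2(\nu)$,
\[
\int_\Omega\Phi\,(\M^*\psi^2)^{1/2}d\nu\le C\|f\|_1^{1/2}\|\psi\|_2 .
\]
\end{lem}

\begin{proof}
The weak type of $\M^*$ gives $\int_E(\M^*\psi^2)^{1/2}d\nu\le C\nu(E)^{1/2}\|\psi\|_2$ for every measurable set $E$. So it is enough to show that $\|\Phi\|_{2,1}\le C\|f\|_1^{1/2}$. This follows from
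\begin{equation}\label{distr}
\nu\{\Phi>\lambda\}\le C\|f\|_1\min\{\lambda^{-16/9},\lambda^{-4}\},
\end{equation}
which we prove in two steps.

\emph{Step 1.} Let $V_\tau=\frac4\tau\int_{\tau/4}^{\tau/2}P_{\tau-r}(U_r^{-1/8}e_r)\,dr$ and $V=\int_0^1V_\tau d\tau$. By \eqref{B2}, $\|V\|_1\le C\|f\|_1$. Write $e^{3/4}=(U^{-1/8}e)^{3/4}U^{3/32}$. H\"older's inequality and the bound $P_{\tau-r}U_r\le cP_\tau f^2$ give $F_\tau^2\le CV_\tau(P_\tau f^2)^{1/8}$. Hence
\[
\Phi^2\le C\sum_j\int_{I_j}V_\tau d\tau\cdot2^{-j}\int_{I_j}(P_\tau f^2)^{1/8}d\tau\le CV(\M f^2)^{1/8}.
\]
Distinguishing the cases $\M f^2>\beta$ and $\M f^2\le\beta$, we find
\[
\nu\{\Phi>\lambda\}\le C\|f\|_1(\beta^{-1}+\lambda^{-2}\beta^{1/8}).
\]
The choice $\beta=\lambda^{16/9}$ gives the first bound in \eqref{distr}.

\emph{Step 2.} Let $A_T=\int_0^Te_{T-t}(Z_t)\,dt$. By \eqref{B1} and the Markov property, the conditional expectation of $\int_t^Te_{T-r}(Z_r)\,dr$ given the past up to time $t$ is at most $c$. Thus
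\[
\E A_T^2\le2c\,\E A_T\le2c^2\,\E f^2(Z_T).
\]
Let $\varphi\ge0$, and let $\varphi^\sharp$ be the Hardy--Littlewood maximal function of $t\mapsto\varphi(Z_t)$, extended by zero outside $[0,1)$. Since $\Phi^2\le\int_0^1F_\tau^2d\tau$, Jensen's inequality gives
\begin{align*}
(\Phi^2,\varphi)&\le\E\int_0^1dT\int_0^Te_r(Z_{T-r})\int_{2r}^{4r}\frac4\tau\varphi(Z_{T-\tau})\,d\tau\,dr\\
&\le C\,\E\int_0^1A_T\varphi^\sharp(T)\,dT\le C\|f\|_2\|\varphi\|_2 .
\end{align*}
Therefore $\|\Phi\|_4^4\le C\|f\|_1$, which gives the second bound.
\end{proof}

\section{The conditioned derivative flow}\label{s3}

Let $N_s$ solve $N_s'=N_s(B(Z_s)-k_0I)$, $N_0=I$. By Hypothesis \ref{hyp}(iii), $|N_s|_{op}\le1$. It\^o's formula for $|J_s-N_s|^2$ and Gronwall's lemma give
\begin{equation}\label{JN}
\E_z|J_s-N_s|^2\le Cs,\qquad s\le1 .
\end{equation}
On vector fields $h$ and matrix fields $H$ we define the semigroups
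\[
R_sh(z)=\E_z[N_sh(Z_s)],\qquad S_sH(z)=\E_z[N_sH(Z_s)N_s^T].
\]
They are pointwise dominated by $P_s$, and they are strongly continuous contraction semigroups in $L^2(\nu)$.

For $z=(t,x)$ and $z'=(t',y)$ with $t'=t+s>t$, let $p(z,z')$ be the transition density and set
\[
m(z,z')=\E_z[N_s\mid Z_s=z'].
\]
By the Feynman--Kac formula, $pm$ is the fundamental matrix of the parabolic system $(\LL+B-k_0)h=0$. Since $p$ is smooth and positive, $m$ is smooth for $t<t'$. Moreover $|m|_{op}\le1$, so $|m|^2\le d$. Under the sign $\E_z$, the kernel $m$ and its derivatives are evaluated at $(z,Z_s)$ unless stated otherwise. We introduce the operators
\[
T_sH(z)=\E_z[m\,H(Z_s)\,m^T],
\]
which satisfy $|T_sH|\le P_s|H|$ but do not form a semigroup.

We also need to condition on the final point. For a function $\Theta(z,z')$ and $0<s<t'$, let
\[
\E_s^{z'}\Theta=\frac1{\rho(z')}\int_M\Theta(z,z')p(z,z')\rho(z)\,dx,\qquad z=(t'-s,x),
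\]
and let $\E^{z'}_s\Theta=0$ for $s\ge t'$. For $s<t'$ this is $\E[\Theta(Z_{t'-s},Z_{t'})\mid Z_{t'}=z']$. If $\Theta$ vanishes for $t'\ge1$, then
\begin{equation}\label{dual}
\int_\Omega\E_z\Theta(z,Z_s)\,d\nu(z)=\int_\Omega\E^{z'}_s\Theta\,d\nu(z').
\end{equation}
If $\Theta=\psi(z)$, then $\E^{z'}_s\Theta=P_s^*\psi(z')$. The basic quantity of the proof is
\[
\kappa_s(z')=\E_s^{z'}|m|^2\in[0,d].
\]

\begin{lem}\label{energy}
\begin{enumerate}
\item[(i)] The function $s\mapsto\kappa_s(z')$ is nonincreasing, and
\[
2\eta_0\int_{s_1}^{s_2}\E^{z'}_s|\nabla_xm|^2ds\le\kappa_{s_1}(z')-\kappa_{s_2}(z'),\qquad0<s_1<s_2 .
\]
\item[(ii)] For every $z$, $\ \E_z\big(\int_0^1|\nabla_ym(z,Z_s)|^2ds\big)^2\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). In the variable $z$ we have $\LL p=0$ and $\LL(pm)=-(B-k_0)pm$. Hence
\[
\LL(p|m|^2)=2p|\sigma\nabla_xm|^2-2p\langle m,(B-k_0)m\rangle\ge2\eta_0p|\nabla_xm|^2 .
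\]
For $s_2<t'$ the statement follows from \eqref{FP}. The general case follows because both $\kappa_s$ and the integrand vanish for $s\ge t'$.

(ii). In the variable $z'$ we have $(D_{t'}-\A^*)p=0$ and $(D_{t'}-\A^*)(pm)=pm(B-k_0)$, where $\A^*$ is the formal adjoint with respect to $dy$. The same computation gives
\[
(D_{t'}-\A^*)(p|m|^2)\le-2\eta_0p|\nabla_ym|^2 .
\]
Put $a_s=|\nabla_ym(z,Z_s)|^2$. Apply the variation of constants formula between the times $t+\delta$ and $t+s$, use that $0\le|m|^2\le d$, divide by $p$, and let $\delta\to0$. This yields
\[
\E_z\Big[\int_0^sa_r\,dr\,\Big|\,Z_s\Big]\le\frac d{2\eta_0}.
\]
Since $a_s$ is a function of $Z_s$,
\[
\E_z\Big(\int_0^1a_s\,ds\Big)^2=2\int_0^1\E_z\Big[a_s\int_0^sa_r\,dr\Big]ds\le\frac{d^2}{2\eta_0^2}.\qedhere
\]
\end{proof}

Set $\delta_j=\kappa_{2^j}-\kappa_{2^{j+3}}\ge0$. Then $\sum_j\delta_j\le3d$ at every point. By the Cauchy--Schwarz inequality in $j$ and Lemma \ref{square},
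\begin{equation}\label{carleson}
\int_\Omega(\M^*\psi^2)^{1/2}\sum_{j<0}\delta_j^{1/2}\,2^{-j/2}\int_{I_j}F_\tau\,d\tau\,d\nu\le C\|f\|_1^{1/2}\|\psi\|_2 .
\end{equation}

We use this estimate twice. First we show that $T_s$ propagates the Hessian, up to a summable error.

\begin{lem}\label{err1}
Let $E_{s,\tau}=H_{s+\tau}-T_sH_\tau$ and
\[
\Err=\int_0^1\frac{d\tau}\tau\int_\tau^{4\tau}|E_{s,\tau}|\,ds .
\]
Then $\|\Err\|_2\le C\|f\|_1^{1/2}$.
\end{lem}

\begin{proof}
Put $w_{s,\tau}=h_{s+\tau}-R_sh_\tau$. We differentiate $R_sh_\tau(z)=\int p\,m\,h_\tau\,dy$ with respect to $x$. For the term in which the derivative falls on $p$, we apply \eqref{J} to the function $y\mapsto m(z,z')h_\tau(z')$, with $z$ frozen. The result is
\[
\nabla R_sh_\tau=\E_z\big[(\nabla_xm)h_\tau+J_s(\nabla_ym)h_\tau+J_sH_\tau m^T\big],
\]
where $h_\tau$ and $H_\tau$ are evaluated at $Z_s$, and $J_s$ acts on the index of differentiation. By the definition of $m$, we have $\E_z[N_sH_\tau m^T]=T_sH_\tau$. Thus
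\[
|E_{s,\tau}|\le|\nabla w_{s,\tau}|+\E_z\big[|\nabla_xm||h_\tau|\big]+\E_z\big[|J_s||\nabla_ym||h_\tau|\big]+\E_z\big[|J_s-N_s||H_\tau|\big].
\]
All terms vanish if $s+\tau\ge1$. Let $\Err_1,\dots,\Err_4$ be their contributions to $\Err$.

\emph{Estimate of $\Err_1$.} By \eqref{heq}, $w=w_{s,\tau}$ solves
\[
D_sw=(\LL+B-k_0)w+k_0h_{s+\tau}+g_{s+\tau},\qquad w_{0,\tau}=0 .
\]
By \eqref{FP}, $\int_\Omega\LL|w|^2d\nu\le0$. The usual energy estimate and \eqref{B2} therefore give
\[
\int_0^{4\tau}\|\nabla w_{s,\tau}\|_2^2ds\le C\Big(\int_\tau^{5\tau}\|k_0h_r+g_r\|_2dr\Big)^2\le C\int_\tau^{5\tau}\|e_r\|_1dr\le C\|f\|_1 .
\]
Hence $\|\Err_1\|_2\le C\|f\|_1^{1/2}\int_0^1\tau^{-1/2}d\tau$.

\emph{Estimate of $\Err_2$.} Let $\psi\ge0$. By \eqref{dual} and the Cauchy--Schwarz inequality,
\[
(\Err_2,\psi)\le\int_\Omega\int_0^1\frac{|h_\tau|}\tau\int_\tau^{4\tau}\big(\E^{z'}_s|\nabla_xm|^2\big)^{1/2}(P_s^*\psi^2)^{1/2}ds\,d\tau\,d\nu(z').
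\]
For $\tau\in I_j$, Lemma \ref{energy}(i) bounds the inner integral by $C\delta_j^{1/2}(2^j\M^*\psi^2)^{1/2}$. It remains to apply \eqref{hF} and \eqref{carleson}.

\emph{Estimate of $\Err_3$.} We exchange the order of integration and use H\"older's inequality with exponents $4,4,2$, together with Lemma \ref{energy}(ii):
\begin{align*}
\Err_3(z)&\le\E_z\Big[\sup_{s\le1}|J_s|\Big(\int_0^1|\nabla_ym|^2ds\Big)^{\frac12}\Big(\int_0^1\Big(\int_{s/4}^s|h_\tau(Z_s)|\frac{d\tau}\tau\Big)^2ds\Big)^{\frac12}\Big]\\
&\le C\Big(\int_0^1\int_{s/4}^sP_s|h_\tau|^2(z)\,\frac{d\tau}\tau\,ds\Big)^{1/2}.
\end{align*}
Thus $\|\Err_3\|_2^2\le C\int_0^1\|h_\tau\|_2^2d\tau\le C\|f\|_1$.

\emph{Estimate of $\Err_4$.} By \eqref{JN}, the last term is at most $C(sP_s|H_\tau|^2)^{1/2}$. Therefore $\|\Err_4\|_2\le C\int_0^1\tau^{1/2}\|H_\tau\|_2d\tau\le C\|f\|_1^{1/2}$.
\end{proof}

Next we show that $T_s$ is, in the same sense, almost an orbit of the semigroup $S_r$.

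\begin{lem}\label{err2}
Let $\Gamma_{r,s}=S_rT_s-T_{r+s}$ and
\[
\Err'=\int_0^1\frac{d\tau}{\tau^2}\int_\tau^{2\tau}ds\int_0^{2\tau}|\Gamma_{r,s}H_\tau|\,dr .
\]
Then $\|\Err'\|_2\le C\|f\|_1^{1/2}$.
\end{lem}

\begin{proof}
Let $\Xi=N_r\,m(Z_r,Z_{r+s})$. By the Markov property,
\[
S_rT_sH=\E_z[\Xi H(Z_{r+s})\Xi^T],\qquad\E_z[\Xi\mid Z_{r+s}]=m(z,Z_{r+s}).
\]
So $\Gamma_{r,s}$ is a conditional covariance: with $\Xi_0=\Xi-m(z,Z_{r+s})$,
\[
\Gamma_{r,s}H=\E_z[\Xi_0H(Z_{r+s})\Xi_0^T].
\]
Since $|\Xi_0|_{op}\le2$, we get $|\Gamma_{r,s}H|\le2\,\E_z[v(z,Z_{r+s})|H(Z_{r+s})|]$, where
\[
v(z,z')^2:=\E_z\big[|\Xi_0|^2\mid Z_{r+s}=z'\big]\le\E_z\big[|m(Z_r,z')|^2\mid Z_{r+s}=z'\big]-|m(z,z')|^2 .
\]
Averaging over the initial point gives $\E^{z'}_{r+s}v^2\le\kappa_s(z')-\kappa_{r+s}(z')$. Hence, by \eqref{dual}, for every matrix field $H$ and every $\psi\ge0$,
\begin{equation}\label{cov}
(|\Gamma_{r,s}H|,\psi)\le2\int_\Omega|H|\,(\kappa_s-\kappa_{r+s})^{1/2}(P^*_{r+s}\psi^2)^{1/2}d\nu .
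\end{equation}

We split $H_\tau=\bar H_\tau+(H_\tau-\bar H_\tau)$, where
\[
\bar H_\tau=\frac4\tau\int_{\tau/4}^{\tau/2}T_{\tau-r}H_r\,dr .
\]
Jensen's inequality gives $|\bar H_\tau|\le C\tau^{-1/2}F_\tau$. If $\tau\in I_j$, $\tau\le s\le2\tau$ and $0\le r\le2\tau$, then $\kappa_s-\kappa_{r+s}\le\delta_j$. The average of $(P^*_{r+s}\psi^2)^{1/2}$ over these $r$ and $s$ is at most $C(\M^*\psi^2)^{1/2}$. By \eqref{cov} and \eqref{carleson}, the contribution of $\bar H_\tau$ to $(\Err',\psi)$ is at most $C\|f\|_1^{1/2}\|\psi\|_2$.

For the remainder we use $|\Gamma_{r,s}H|\le2P_{r+s}|H|$ and
\[
\int_0^1|H_\tau-\bar H_\tau|\,d\tau\le\int_0^1dr\int_{2r}^{4r}\frac4\tau|E_{\tau-r,r}|\,d\tau\le2\Err .
\]
Its contribution is at most $C(\Err,\M^*\psi)$, and Lemma \ref{err1} completes the proof.
\end{proof}

\section{Hessian estimates for periodic coefficients}\label{s4}

We can now prove the main estimate. The functions $H_\tau$ almost form an orbit of $S_r$. A change of scale lets us insert a kernel of mean zero in front of $S_r$, and this supplies the cancellation in the integral $\int H_\tau d\tau$.

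\begin{thm}\label{core}
For every $f\in L^\infty(\Omega)$,
\begin{equation}\label{restricted}
\|D^2\K f\|_2^2\le C\|f\|_\infty\|f\|_1 .
\end{equation}
\end{thm}

\begin{proof}
By classical parabolic theory \cite{LSU}, $\K$ is continuous from $L^2(\Omega)$ to $W^{1,2}_2(\Omega)$, with a norm that we do not control. So we may assume that $f$ is as in Section \ref{s2}. Then $D^2\K f=\int_0^\infty H_\tau d\tau$.

Let $\phi=1$ on $(0,1)$ and $\phi=-1$ on $(1,2)$. The number
\[
\gamma=\int_1^2\int_0^2\frac{\phi(\beta)}{1+\alpha+\beta}\,d\beta\,d\alpha
\]
is positive. Substituting $s=\alpha\tau$ and $r=\beta\tau$, we see that
\begin{equation}\label{scale}
\gamma\,D^2\K f=\int_0^1\frac{d\tau}{\tau^2}\int_\tau^{2\tau}ds\int_0^{2\tau}\phi(r/\tau)H_{r+s+\tau}\,dr .
\end{equation}
In this formula we insert the identity
\[
H_{r+s+\tau}=S_rH_{s+\tau}+E_{r+s,\tau}-S_rE_{s,\tau}-\Gamma_{r,s}H_\tau
\]
and pair with a matrix field $\Psi\in L^2(\nu)$. The last three terms contribute at most
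\[
(\Err,|\Psi|)+2(\Err,\M^*|\Psi|)+(\Err',|\Psi|)\le C\|f\|_1^{1/2}\|\Psi\|_2,
\]
by Lemmas \ref{err1} and \ref{err2}. The first term contributes
\[
\int_0^1\frac{d\tau}\tau\int_\tau^{2\tau}(H_{s+\tau},\Psi_\tau)\,ds,\qquad\text{where }\ \Psi_\tau=\int_0^2\phi(\beta)S^*_{\beta\tau}\Psi\,d\beta .
\]
By the Cauchy--Schwarz inequality, its modulus is at most
\[
C\Big(\int_0^1\tau\|H_\tau\|_2^2d\tau\Big)^{1/2}\Big(\int_0^\infty\|\Psi_\tau\|_2^2\frac{d\tau}\tau\Big)^{1/2}.
\]
The first factor is at most $C\|f\|_1^{1/2}$ by \eqref{B2}. For the second, recall that a strongly continuous contraction semigroup in a Hilbert space is the compression of a unitary group \cite[Chapter I]{SNF}. By the spectral theorem,
\[
\int_0^\infty\|\Psi_\tau\|_2^2\frac{d\tau}\tau\le\|\Psi\|_2^2\,\sup_{\xi\in\R}\int_0^\infty|\hat\phi(\tau\xi)|^2\frac{d\tau}\tau\le C\|\Psi\|_2^2,
\]
because $|\hat\phi(\xi)|\le C\min\{|\xi|,|\xi|^{-1}\}$. This proves \eqref{restricted}.
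\end{proof}

\begin{cor}\label{torus}
For $f\in L^\infty(\Omega)$ and $1<p<2$,
\begin{equation}\label{three}
\begin{gathered}
\|D^2\K f\|_2\le C\|f\|_{2,1},\qquad\|D^2\K f\|_{1,\infty}\le C\|f\|_1,\\
\|\nabla\K f\|_p+\|D^2\K f\|_p\le C_p\|f\|_p .
\end{gathered}
\end{equation}
\end{cor}

\begin{proof}
The first estimate follows by writing $f=\int_0^\infty\mathrm{sign}(f)\mathbf 1_{\{|f|>\lambda\}}d\lambda$ and applying \eqref{restricted} to the integrand.

For the second, fix $\lambda>0$. For $\delta>0$, let $w_\delta\in W^{1,2}_2(\Omega)$ solve the problem with Lipschitz nonlinearity
\[
-\LL w_\delta+g_\delta=f,\qquad w_\delta(1,\cdot)=0,\qquad g_\delta=\lambda\max\{-1,\min\{w_\delta/\delta,1\}\}.
\]
Let $j\ge0$ be smooth and convex, with $j(0)=0$, $|j'|\le1$ and $j''$ bounded. By \eqref{FP},
\[
-\int_\Omega j'(w_\delta)\LL w_\delta\,d\nu\ge-\int_\Omega\LL j(w_\delta)\,d\nu\ge0 .
\]
Letting $j'$ tend to the sign function, we obtain $\|g_\delta\|_1\le\|f\|_1$. Since $|g_\delta|\le\lambda$, the functions $w_\delta$ are bounded in $W^{1,2}_2(\Omega)$. Along a sequence $\delta\to0$, we have $w_\delta\to w$ almost everywhere and $g_\delta\to g$ weakly$^*$. The limits satisfy
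\[
\K f=w+\K g,\qquad|g|\le\lambda,\qquad\|g\|_1\le\|f\|_1,\qquad|g|=\lambda\ \text{ on }\{w\ne0\}.
\]
As $D^2w=0$ almost everywhere on $\{w=0\}$, Theorem \ref{core} gives
\[
\nu\{|D^2\K f|>\lambda\}\le\nu\{w\neq0\}+\lambda^{-2}\|D^2\K g\|_2^2\le C\lambda^{-1}\|f\|_1 .
\]

The $L^p$ bound for $D^2\K$ follows from the first two estimates by real interpolation \cite[Theorem 5.3.2]{BL}. Finally, the Bismut--Elworthy--Li formula \cite{EL} reads
\[
\nabla P_\tau f(z)=\frac1{\sqrt2\,\tau}\E_z\Big[f(Z_\tau)\int_0^\tau J_s\sigma^{-1}(Z_s)\,dW_s\Big].
\]
All moments of $J_s$ are bounded as in Section \ref{s2}. Hence $|\nabla P_\tau f|\le C_p\tau^{-1/2}(P_\tau|f|^p)^{1/p}$, which gives the bound for $\nabla\K$.
\end{proof}

\section{The domain of the generator}\label{s5}

We return to $\R^d$ and assume Hypothesis \ref{hyp}. Let $X$ solve \eqref{sde} on $[0,1]$ with an arbitrary initial law. Define $\nu$, $P_s$ and $\K$ on $(0,1)\times\R^d$ as in Section \ref{s2}.

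\begin{prop}\label{slab}
Let $f$ be H\"older continuous with compact support in $(0,1)\times\R^d$. Then $\K f$ is a classical solution of $-\LL u=f$, and \eqref{three} holds with constants depending only on $d,\eta_0,\ell,k_0$ and $p$.
\end{prop}

\begin{proof}
We approximate the coefficients by periodic ones. Let $\chi$ be a cutoff function with values in $[0,1]$, equal to $1$ for $|x|\le n+1$ and to $0$ for $|x|\ge n+2$. Put $\Lambda=1+\sup_{[0,1]\times\R^d}|\nabla\chi||b|$. Choose a smooth compactly supported $\psi\ge0$ such that $\psi=0$ on $[0,n]$, $\psi=1$ on $[n+1,n+2]$ and $r\psi'(r)\ge-1/\Lambda$. This is possible because $1/r$ is not integrable at infinity. The field
\[
\chi(x)b(t,x)-\Lambda\psi(|x|)x
\]
has compact support in $x$, equals $b$ for $|x|\le n$, and satisfies Hypothesis \ref{hyp}(iii) with $k_0+1$.

Replace $\sigma(t,x)$ by $\sigma(t,\Pi x)$, where $\Pi x=\min\{|x|,(2n-|x|)^+\}x/|x|$. The map $\Pi$ is $1$-Lipschitz, is the identity for $|x|\le n$, and vanishes for $|x|\ge2n$. Now extend both coefficients periodically in $x$ with a large period, extend them constantly in $t$ outside $[0,1]$, and mollify. We obtain smooth periodic coefficients $b_n,\sigma_n$ with constants $\eta_0,\ell,k_0+1$. They converge locally uniformly to $b,\sigma$, with locally bounded H\"older norms.

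Let $X^n$ solve the corresponding equation in $\R^d$, starting from $X_0$ plus an independent centered Gaussian vector of covariance $n^{-1}I$. Equation \eqref{sde} has locally Lipschitz coefficients and does not explode, so $X^n\to X$ in probability, uniformly on $[0,1]$. The same holds for solutions starting from a fixed point. Thus the measures $\nu_n$ converge weakly to $\nu$, and $\K_nf_n\to\K f$ pointwise, where $f_n$ is the periodization of $f$. By the interior Schauder estimates, this convergence holds locally in $C^{1,2}$.

Apply Corollary \ref{torus} to the projection of $X^n$ on the torus. The left-hand sides of \eqref{three} are lower semicontinuous under the above convergences. The right-hand sides converge: the $\nu_n$ are tight, so $\nu_n\{|f_n|>\lambda\}\to\nu\{|f|>\lambda\}$ for almost every $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the estimates.} Consider a slab $(a,a+1)\times\R^d$ and the change of variable $t\mapsto a+1-t$. It transforms $\G$ into an operator $\LL$, and $\nu$ into the measure of Proposition \ref{slab} with initial law $\mu_{a+1}$. For functions supported in the slab, the restriction of $\T(\tau)$ to the slab becomes $P_\tau$.

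By density, the $L^p$ estimate in \eqref{three} extends to all $f\in L^p(\nu)$ on the slab. Since $\nu$ has a continuous positive density, we also get $\K f\in W^{1,2}_{p,\loc}$ and $-\LL\K f=f$.

Take $\theta\in C_c^\infty(0,1)$ such that the functions $\theta_j(t)=\theta(t-j/2)$, $j\in\mathbb Z$, sum to one. If $u\in D(\G_p)$, then $\theta_ju\in D(\G_p)$ and $\G_p(\theta_ju)=\theta_j\G_pu-\theta_j'u$. The function $\T(1)(\theta_ju)$ vanishes in the slab with $a=j/2$. Therefore, in that slab,
\[
\theta_ju=-\K(\theta_j\G_pu-\theta_j'u).
\]
Each point belongs to at most two slabs. Summing over $j$, we obtain $u\in W^{0,2}_p(\nu)$, $\G_pu=\G u$, and \eqref{Lp}. For test functions the same argument gives \eqref{weak} and \eqref{lorentz}. For the latter we use that $\sum_j\|\varphi\mathbf 1_{E_j}\|_{2,1}^2\le\|\varphi\|_{2,1}^2$ for disjoint sets $E_j$, by Minkowski's inequality.

\emph{Step 2: the reverse inclusion.} Let $u\in W^{0,2}_p(\nu)$ and $\G u\in L^p(\nu)$. The function $w=u-(1-\G_p)^{-1}(u-\G u)$ belongs to $L^p(\nu)\cap W^{1,2}_{p,\loc}$ and solves $\G w=w$. By local regularity it is a classical solution. We show that $w=0$.

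The convex function $j(w)=(w^2+\delta)^{p/2}-\delta^{p/2}$ satisfies
\[
0\le j\le|w|^p,\qquad wj'\ge j,\qquad(j')^2\le\frac2{p-1}\,jj''.
\]
Let $0\le\theta\in C_c^\infty(\R)$ and $\chi_n(x)=\chi(|x|/n)$, where $\chi$ is smooth and nonincreasing, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $t$ in the support of $\theta$, we have $|\sigma|^2+\langle b,x\rangle\le C_\theta(1+|x|^2)$. Hence
\[
|\sigma\nabla\chi_n|^2\le C_\theta\mathbf 1_{\{|x|\ge n\}},\qquad\A(\chi_n^2)\ge-C_\theta\mathbf 1_{\{|x|\ge n\}}.
\]
By \cite[Lemma 6.3]{KLL}, $\int\G(\theta\chi_n^2j(w))\,d\nu=0$. Expanding, we find that
\[
\int\theta\big[\chi_n^2(wj'+j''|\sigma\nabla w|^2)+4\chi_nj'\langle Q\nabla\chi_n,\nabla w\rangle+j\A(\chi_n^2)\big]d\nu=\int\theta'\chi_n^2j\,d\nu .
\]
We absorb the mixed term by means of $j''|\sigma\nabla w|^2$ and obtain
\[
\int\theta\chi_n^2j(w)\,d\nu\le C_{\theta,p}\int_{\{|x|\ge n\}}|w|^pd\nu+\|\theta'\|_\infty\|w\|_p^p .
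\]
Let $n\to+\infty$, and then let $\theta\to1$ with $\|\theta'\|_\infty\to0$. It follows that $w=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{auto}]
Take $\mu_t=\mu$ and $0\ne\theta\in C_c^\infty(\R)$. The operator $\T(\tau)$ acts on $\theta(t)u(x)$ by translating $\theta$ and applying the transition semigroup to $u$. Hence $u\in D(\A_p)$ if and only if $\theta u\in D(\G_p)$, and Theorem \ref{main} applies.
\end{proof}

\section{Examples}\label{s6}

Here $Q=I$, and time runs as in \eqref{sde}; to obtain examples for $\G$, replace $t$ by $-t$. All the examples come from one construction. A strong contraction concentrates the measure at scale $\sqrt\eps$. Over the following $\log(1/\eps)$ dyadic time scales, a source builds up a gradient of size $\log(1/\eps)$, although its $L^2$ norm is only $\sqrt{\log(1/\eps)}$. A nonlinear perturbation of the drift then converts this gradient into a second derivative.

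\begin{lem}\label{block}
For every $n\ge2$ there exist $b_n\in C^\infty(\R^2)$ and $0\ne w_n\in C_c^\infty((-\pi,\pi)\times\R)$ with the following properties.
\begin{enumerate}
\item[(i)] $b_n(t,0)=0$, $D_yb_n\le-1$, and $b_n(t,y)=-y$ for $|t|\ge2$.
\item[(ii)] Let $dY=b_n(t,Y)dt+\sqrt2\,dW$ on $[-\pi,\pi]$, and suppose that the even moments of $Y_{-\pi}$ do not exceed those of a standard Gaussian variable. Put $\LL_n=D_t+D_{yy}+b_nD_y$. Then, in $L^p(\mathrm{Law}(Y_t)\,dt)$,
\[
\|D_{yy}w_n\|_p\ge n(\|\LL_nw_n\|_p+\|w_n\|_p),\qquad2\le p\le n .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix $0\ne g\in C_c^\infty((-2,-1)\times(1,2))$ and put
\[
v(s,y)=e^s(y+g(s,y)),\qquad b_0=-\frac{v_s+v_{yy}}{v_y}=-\frac{y+g+g_s+g_{yy}}{1+g_y}.
\]
Then $b_0=-y$ outside the support of $g$. We take $g$ so small in $C^3$ that $v_y>0$ and $D_yb_0\le-1/2$.

Let $0<\eps<1/4$ and $L=\log(1/\eps)$. Choose a smooth function $\Lambda$ with $1\le\Lambda\le1/\eps$, equal to $1/\eps$ on $[-1,0]$ and to $1$ outside $(-2,\eps)$. Define
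\[
b(t,y)=\begin{cases}\eps^{-1/2}b_0(t/\eps,y/\sqrt\eps),&t\in[-1,0],\\-\Lambda(t)y,&\text{otherwise}.\end{cases}
\]
This drift is smooth and satisfies (i). Choose $a\in C_c^\infty(-1,1)$ with $a=L$ on $[-1/2,\eps]$, $|a'|\le CL$ on $[-1,-1/2]$ and $|a'(t)|\le C/t$ on $[\eps,1]$. Set
\[
w(t,y)=a(t)e^{\int_0^t\Lambda}\big(y+\sqrt\eps\,g(t/\eps,y/\sqrt\eps)\big).
\]
For $t\in[-1,0]$ we have $w=a(t)\sqrt\eps\,v(t/\eps,y/\sqrt\eps)$. By the definition of $b_0$,
\[
\LL w=a'(t)e^{\int_0^t\Lambda}\,y
\]
for all $t$, and $\int_0^t\Lambda\le2$ for $t\le1$.

We have $yb\le-y^2$ everywhere, and $yb\le-y^2/(2\eps)$ for $t\in[-1,0]$. It\^o's formula for the even powers of $Y$ gives $\E|Y_t|^p\le C_p$ for all $t$, and
\[
\E|Y_t|^p\le C_p(\eps+t^+)^{p/2},\qquad-1/2\le t\le1 .
\]
For $p\ge2$ it follows that
\[
\|w\|_p^p+\|\LL w\|_p^p\le C_p\Big(1+\int_\eps^1t^{-p/2}dt\Big)\le C_pL\,\eps^{1-p/2}.
\]

On the other hand, $\tilde Y_s=Y_{\eps s}/\sqrt\eps$ solves on $[-2,-1]$ the equation with the fixed drift $b_0$, and $\E\tilde Y_{-2}^2\le C$. This equation has a continuous positive transition density, and $g_{yy}\not\equiv0$. Therefore
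\[
\|D_{yy}w\|_p^p=L^p\eps^{1-p/2}\int_{-2}^{-1}\E|e^sg_{yy}(s,\tilde Y_s)|^pds\ge c_pL^p\eps^{1-p/2}.
\]
The constants are locally uniform in $p$. Hence the ratio in (ii) is at least $c_p'L^{1-1/p}$, and it exceeds $2n$ for $2\le p\le n$ if $\eps$ is small. Finally, multiply $w$ by a cutoff function of $y/R$. Since $b$ and $w$ grow linearly, the moment bounds show that the norms change as little as we wish when $R$ is large.
\end{proof}

\begin{rem}\label{sharp}
Chebyshev's inequality with fourth moments gives
\[
\nu\{|\LL w|>\lambda\}\le C\min\{1,\lambda^{-2},\eps^{-1}\lambda^{-4}\}.
\]
Thus $\|\LL w\|_{2,q}+\|w\|_{2,q}\le C_qL^{1/q}$, while $\|D_{yy}w\|_2\ge cL$. So \eqref{lorentz} fails with $L^{2,q}$ in place of $L^{2,1}$, for every $q>1$.
\end{rem}

We use the following elementary fact. Suppose that $b(t,0)=0$ and $D_yb\le-1$. Two solutions of $dY=b(t,Y)dt+\sqrt2\,dW$ driven by the same noise approach each other at the rate $e^{-t}$. Hence there is a unique solution on the whole line with bounded second moments, which we call the \emph{entire} solution. By It\^o's formula, its even moments do not exceed the standard Gaussian ones. Its laws form a tight evolution system of measures.

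\begin{proof}[Proof of Theorem \ref{counter}]
By the closed graph theorem, the inclusions in (i) and (ii) would imply an estimate of the Hessian by the graph norm. It suffices to contradict such an estimate on test functions.

(i). Let $b(t,y)=b_n(t-2\pi n,y)$ for $|t-2\pi n|\le\pi$, $n\ge2$, and $b=-y$ otherwise. Take the laws of the entire solution and apply Lemma \ref{block} to the functions $w_n(t-2\pi n,y)$.

In the rest of the proof we extend $b_n$ and $w_n$ from $[-\pi,\pi]$ periodically in $t$. We denote by $\mu^n_t$ the laws of the entire solution for the periodic drift $b_n$.

(ii). We let an angle play the role of time; a rotational drift is used for a similar purpose in \cite[Appendix D]{LZ}. Write points of $\R^3$ as $(x,y)$ with $x\in\R^2=\mathbb C$, and put $\vartheta=\arg x$. Let $\langle x\rangle=(1+|x|^2)^{1/2}$ and $V(x)=\langle x\rangle-\langle x\rangle^{1/2}$. Then $|\nabla V|\le1$ and $D^2V\ge c\langle x\rangle^{-3/2}I$.

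Take $\zeta\in C_c^\infty(1/2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ near $1$. Take bounded, smooth, nondecreasing functions $\chi_n$ with $\chi_n(y)=y$ for $|y|\le R_n$. Define
\begin{gather*}
b(x,y)=\big(ix-\nabla V(x),\,-y+\beta(x,y)\big),\\
\beta(x,y)=\sum_{n\ge2}\zeta(|x|/r_n)\big(b_n(\vartheta,\chi_n(y))+\chi_n(y)\big).
\end{gather*}
The numbers $R_n$, and then $r_n>4r_{n-1}$, will be chosen large. We have $\beta(x,0)=0$ and $D_y\beta\le0$. On the support of the $n$-th term, $|\nabla_x\beta|\le C_n/r_n$, where $C_n$ depends on $R_n$ but not on $r_n$. For $\xi=(\xi',\xi_3)$,
\[
\langle\nabla b\,\xi,\xi\rangle\le-c\langle x\rangle^{-3/2}|\xi'|^2-\xi_3^2+|\nabla_x\beta||\xi'||\xi_3| .
\]
This is nonpositive when the $r_n$ are large, since $r_n^{-2}=o(r_n^{-3/2})$.

The $x$-component of the diffusion does not depend on $\beta$. Its stationary version is $X_t=e^{it}\tilde X_t$, where $\tilde X$ is the reversible diffusion with drift $-\nabla V$ and law proportional to $e^{-V}$. By reversibility, given $X_0=x$,
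\begin{equation}\label{back}
|X_{-t}-e^{-it}x|\le t+\sqrt2\,|\tilde W_t|,\qquad t\ge0,
\end{equation}
for a Brownian motion $\tilde W$. Given $X$, let $Y$ be the entire solution with drift $-y+\beta(X_t,y)$, driven by an independent noise. The law $\mu$ of $(X_0,Y_0)$ is invariant.

Condition on $X_0=x$, where $||x|-r_n|\le1$. Let $Y'$ be the entire solution with drift $b_n(\vartheta+t,y)$ and the same noise as $Y$. Then $Y_0'$ has law $\mu^n_\vartheta$, and
\[
|Y_0-Y_0'|\le e^{-T}|Y_{-T}-Y'_{-T}|+\int_{-T}^0|\beta(X_t,Y_t')-b_n(\vartheta+t,Y_t')-Y_t'|\,dt .
\]
The conditional second moments of $Y$ and $Y'$ are at most one, so the first term is small in probability for large $T$. Next choose $R_n$ so that $|Y'|\le R_n$ on $[-T,0]$ with high probability. By \eqref{back}, the integral then tends to zero in probability as $r_n\to+\infty$. Thus the conditional law $\mu(dy\mid x)$ can be made as close as we wish to $\mu^n_\vartheta$ on bounded Lipschitz functions. This holds uniformly in $x$ and whatever the other parameters $R_k,r_k$ are.

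We also require that $w_n$ vanish for $|y|\ge R_n$. Fix $0\ne\chi\in C_c^\infty(-1,1)$ and let $u_n(x,y)=\chi(|x|-r_n)w_n(\vartheta,y)$. Since $V$ and the cutoff are radial,
\[
|\A u_n|\le C|\LL_nw_n|+C|w_n|+C_n'r_n^{-2}
\]
on the annulus $||x|-r_n|\le1$, with $C$ independent of $n$. The $x$-marginal of $\mu$ is rotation invariant, and its density varies on this annulus by a factor of at most $e^2$. So, for large $R_n$ and $r_n$, Lemma \ref{block} yields
\[
\|D_{yy}u_n\|_{L^p(\mu)}\ge c_p\,n\,(\|\A u_n\|_{L^p(\mu)}+\|u_n\|_{L^p(\mu)}),\qquad2\le p\le n,
\]
with $c_p>0$ independent of $n$. This proves (ii).

(iii). Suppose that \eqref{Lp} holds for some $p<2$ with the same constant in arbitrarily large dimensions $d$. Fix $n$ and $0\ne\theta\in C_c^\infty(\R)$. Let $s_1,\dots,s_d$ be uniform in $[0,2\pi]$ and let $\epsilon_1,\dots,\epsilon_d$ be random signs, all independent. Consider the drift $(b_n(t+s_i,x_i))_{i\le d}$, the measures $\bigotimes_i\mu^n_{t+s_i}$, and the function
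\[
u(t,x)=\theta(t)\sum_{i=1}^d\epsilon_iw_n(t+s_i,x_i),
\]
which is in the domain by Theorem \ref{main}. Raise \eqref{Lp} to the power $p$ and average over the $s_i$ and $\epsilon_i$.

For each $t$, the summands are now independent, identically distributed and symmetric. Since $p<2$, the right-hand side is at most $Cd^{p/2}(\|\LL_nw_n\|_2+\|w_n\|_2)^p$, with norms taken over one period. Moreover, $|D^2u|^2=\theta^2\sum_i(D_{yy}w_n)^2(t+s_i,x_i)$. By the law of large numbers, the left-hand side is at least $c\,d^{p/2}\|D_{yy}w_n\|_2^p$ for large $d$. The constants $c$ and $C$ do not depend on $n$, which contradicts Lemma \ref{block} for large $n$.
\end{proof}

\end{document}
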